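# Two rounds per step: a short proof that pawn games are EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Ghorpade and Guha proved that reachability pawn games with multiple vertices per pawn are EXPTIME-complete, under both optional grabbing and always grabbing. We prove both results by one direct reduction from alternating Turing machines. Player 1's set of pawns is the tape, a machine step takes two rounds, and every grab in the simulation is forced.

## 1. The theorem

A *pawn game* consists of a finite directed graph $(V,E)$, a target set $T\subseteq V$, and a finite set $\Pi$ of *pawns*. Each vertex is *owned* by exactly one pawn, and a pawn may own several vertices. This is the class MVPP of [1].

A *position* is a pair $(v,P)$: a token is on $v$, Player 1 (he) holds the pawns in $P\subseteq\Pi$, and Player 2 (she) holds the rest. A *round* leads from one position to the next in two stages:

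1. The player holding the owner of $v$ moves the token along an edge.
2. The other player *grabs* one of the mover's pawns.

Under **always grabbing** the grab is compulsory. It is always possible, since the mover holds the owner of $v$. Under **optional grabbing** the other player may pass instead. Player 1 wins if the token visits $T$, and Player 2 wins otherwise.

In the more general class OMVPP, a vertex may have several owners, and Player 1 moves if and only if he holds at least one of them.

**Theorem.** *Deciding whether Player 1 wins an MVPP pawn game from a given position is EXPTIME-complete, both under optional grabbing and under always grabbing. The same holds for OMVPP games.*

I take this to be the main theorem of [1]. It comprises all the EXPTIME-completeness entries in that paper's table of results. The paper's polynomial-time algorithms and its results on $k$-grabbing are separate and are not treated here.

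## 2. Previous work and what is new

The theorem is due to Avni, Ghorpade and Guha [1]. Theirs is the only proof I know, although I could not search the later literature. Its lower bound uses three reductions.

1. Alternating Turing machines are reduced to an intermediate model, *Lock & Key games*.
2. These are reduced to optional-grabbing games, using gadgets for turns, locks and keys. A monotonicity theorem limits the grabs that need to be considered.
3. The resulting games are padded with spare pawns to obtain always-grabbing games. A case analysis of the 20 rounds that simulate a machine step shows that the spare pawns never run out.

**What is new** is a single reduction that outputs the same graph and initial position for both mechanisms. To read a letter, Player 1 loses the pawn representing it. To write a letter, he gains one. Each step thus consists of one forced grab by each player, so the option to pass is irrelevant. The proof needs no intermediate model, monotonicity theorem, padding or counting argument. It also shows that, in the games constructed, the winner can win without ever passing, even if the opponent may pass.

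I retain three ideas from [1]: indexing memory by (cell, letter) pairs and checking a guess of the scanned letter; forcing a grab by an edge to the opponent's winning sink; and a two-vertex trap, which appears inside their key gadget.

Besides the polynomial-time algorithm for ordinary reachability games, the only result used is APSPACE = EXPTIME [2], which is also the starting point of [1].

## 3. Proof

### Upper bound

Form the ordinary reachability game whose nodes are the positions $(v,P)$ and the triples $(v,P,i)$, meaning that Player $i$ has just moved to $v$ and the grab is pending. It has $3|V|2^{|\Pi|}$ nodes, so the usual attractor algorithm solves it in exponential time. This works for both mechanisms and for OMVPP games.

It remains to prove hardness for MVPP games, which are a special case of OMVPP games.

### Alternating machines

By Chandra, Kozen and Stockmeyer [2], every language $L\in\mathrm{EXPTIME}$ is decided by an alternating Turing machine in polynomial space. We make the standard normalizations. The machine has one tape, an alphabet $\Gamma$ with $|\Gamma|\ge2$, and two possibly equal transitions for each nonhalting state and letter. On input $w$, every computation stays within the cells $[m]=\{1,\dots,m\}$, where $m\geq 2$ is polynomial in $|w|$, and halts in state $\mathsf{acc}$ or $\mathsf{rej}$.

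A *configuration* $(q,j,\tau)$ consists of a state, a head position and a tape $\tau:[m]\to\Gamma$. We consider only configurations reachable from the initial one, $(q_0,1,\tau_0)$.

View acceptance as a game. In a nonhalting configuration $(q,j,\tau)$, Player 1 chooses a bit $x$ and then Player 2 chooses a bit $y$. These select a transition
$$\delta(q,\tau(j),x,y)=(q',b,e),$$
which writes $b$ in cell $j$, enters state $q'$, and moves the head to $j+e$. Existential states ignore $y$, and universal states ignore $x$. If $w\in L$, Player 1 can force $\mathsf{acc}$. Otherwise Player 2 can force $\mathsf{rej}$.

### Construction

The pawns are $\Pi=[m]\times\Gamma$. A tape $\tau$ is represented by giving Player 1 exactly the pawns
$$P_\tau=\{(j,\tau(j)) : j\in[m]\}.$$

Put $p_0=(1,\tau_0(1))$. The following table defines the graph. In it, $q$ ranges over states, $j$ over $[m]$, $p$ over $\Pi$, $a$ and $c$ over $\Gamma$, and $x$ and $y$ over bits.

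| Vertex | Owner | Successors |
|---|---|---|
| $S(q,j,p)$ | $p$ | $\bot$; every $R(q,j,a,x)$, if $q$ is nonhalting; $\top$, if $q=\mathsf{acc}$ |
| $R(q,j,a,x)$, for nonhalting $q$ | $(j,a)$ | $\top$; every $Z_{(j,c)}$; every $S(q',j+e,(j,b))$ with $j+e\in[m]$ and $(q',b,e)=\delta(q,a,x,y)$ for some $y$ |
| $Z_p$ | $p$ | $F$ |
| $F$ | $p_0$ | $\top$ and $\bot$ |
| $\top$ | $p_0$ | $\top$ |
| $\bot$ | $p_0$ | $\bot$ |

The target set is $\{\top\}$, so reaching $\bot$ wins for Player 2. The initial position is $(S(q_0,1,p_0),P_{\tau_0})$. For a fixed machine, this MVPP game has $O(m^2)$ vertices and is computable in polynomial time.

Informally, by moving to $R(q,j,a,x)$, Player 1 claims that cell $j$ contains $a$. Player 2 can dispute the claim by moving to a trap $Z_{(j,c)}$.

### Correctness

From now on, "wins" means *has a winning strategy that never passes, against an opponent who may pass*. Such a strategy is legal and winning under both mechanisms. Grabs made after the token reaches a sink are arbitrary.

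**Trap observation.** *In a position with the token on $Z_p$, the player who does not hold $p$ wins.*

Indeed, the holder of $p$ must move to $F$. The other player grabs $p_0$ if the mover holds it, and grabs $p$ otherwise. In either case that player now holds $p_0$, and moves from $F$ to their own winning sink.

Say that a position *encodes* the configuration $(q,j,\tau)$ if it has the form $(S(q,j,p),P_\tau)$ with $p\in P_\tau$. Player 1 is the mover in such a position. The initial position encodes the initial configuration.

Suppose the current position encodes a nonhalting configuration $(q,j,\tau)$, and let $a=\tau(j)$. The *script* for the next two rounds is:

1. Player 1 chooses a bit $x$ and moves to $R(q,j,a,x)$.
2. Player 2 grabs $(j,a)$. **She now holds all of $\{j\}\times\Gamma$**, and in particular she moves next.
3. Player 2 chooses a bit $y$ and moves to $S(q',j+e,(j,b))$, where $(q',b,e)=\delta(q,a,x,y)$.
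4. Player 1 grabs $(j,b)$.

For all $x$ and $y$, these actions are legal under both mechanisms, even when $b=a$. Afterwards Player 1 holds $(P_\tau\setminus\{(j,a)\})\cup\{(j,b)\}$. The new position therefore encodes the successor configuration selected by $x$ and $y$.

**Lemma.** *If one player is the first to depart from the script, the other player wins.*

*Proof.* Consider the action at which the departure occurs.

1. Player 1 moves to $\bot$ and loses, or moves to some $R(q,j,a',x)$ with $a'\ne a$. In the latter case Player 2 already holds its owner $(j,a')$. She grabs $(k,\tau(k))$ for some $k\neq j$, which exists as $m\ge2$, and then moves to $Z_{(j,a)}$. Whatever Player 1 does in response, he still holds $(j,a)$. She wins by the trap observation.

2. Player 2 does not grab $(j,a)$. Then Player 1 still holds the owner of the current vertex, and he moves to $\top$.

3. Player 2 moves to $\top$ and loses, or moves to some $Z_{(j,c)}$. In the latter case, recall that she holds all of $\{j\}\times\Gamma$. Player 1 grabs $(j,c')$ for some $c'\ne c$, which exists as $|\Gamma|\ge2$. She still holds $(j,c)$, so he wins by the trap observation.

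4. Player 1 does not grab $(j,b)$. Then Player 2 still holds the owner of the current vertex, and she moves to $\bot$. ∎

Now let the winner of the machine's acceptance game follow the script, choosing bits according to a winning strategy for that game. If the opponent ever departs from the script, the lemma applies. Otherwise the play simulates a computation, visiting neither sink, until it reaches a position encoding a halting configuration.

- If $w\in L$, Player 1's strategy ensures that the halting state is $\mathsf{acc}$. He is the mover, and he moves to $\top$.
- If $w\notin L$, Player 2's strategy ensures that the halting state is $\mathsf{rej}$. The only available edge leads to $\bot$.

Thus, under either mechanism, Player 1 wins the pawn game if and only if $w\in L$. This proves EXPTIME-hardness and completes the proof of the theorem. ∎
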